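\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\gal}{\operatorname{Gal}}

\begin{document}

\title{Severi--Brauer varieties and quadrics\\ in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note finds all relations among Severi--Brauer varieties, quadrics and finite field extensions in the Grothendieck ring, up to multiplication by a polynomial in the class $\LL$ of the affine line. Every relation among their integral Chow motives lifts. Apart from integers and classes of projective spaces, the single multiplier $\LL(\LL-1)^2$ always suffices, and it is optimal.

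\begin{defn}
All fields have characteristic $0$. Let $\Lambda$ be the ring obtained from $\Q[\LL]$ by inverting the classes $[\p^n]$, and set
$$
R_k:=K_0[\var_k]\otimes_{\Z[\LL]}\Lambda,\qquad \theta:=\LL(\LL-1)^2 .
$$
Thus a class vanishes in $R_k$ iff it is killed by some $m[\p^{n_1}]\cdots[\p^{n_r}]$ with $m\geq 1$. In $\Lambda$ the elements $\LL$ and $\LL-1$ remain prime, while the other cyclotomic polynomials are units.

A finite or profinite group is {\it $p$-hypoelementary} if its Sylow $p$-subgroup is normal with (pro)cyclic quotient. It is {\it hypoelementary} if this holds for some $p$. We apply the same words to a field when they apply to its absolute Galois group.
\end{defn}

Koll\'ar \cite{kollar} showed that, over number fields and function fields of complex surfaces, the ring generated by conics is a free $\Z[\LL]$-module. It has one basis element for each finite $2$-torsion subgroup of $\br(k)$, and it has no nilpotents. He left open what the corresponding statement for Severi--Brauer varieties should be. Hogadi \cite{hogadi} treated products of conics and products of Severi--Brauer surfaces over more general bases. Tabuada \cite{tab1,tab2} obtained independence results from noncommutative motives. We show that, for Severi--Brauer varieties, freeness holds one prime at a time and fails as soon as two primes occur.

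Let $\mathcal S_k\subset K_0[\var_k]$ be the $\Z[\LL]$-span of the products $Y_1\times_E\cdots\times_E Y_r$. Here $E/k$ is a finite extension, $r\geq 0$, and each $Y_i$ is a Severi--Brauer variety or a smooth quadric of positive dimension over $E$. This is a subring. In (\ref{tate.say}) we attach to every hypoelementary field containing $k$ additive maps $\nu:K_0[\var_k]\to\C[t]$, called {\it Tate polynomials}. They are computed from algebraic cycles modulo a prime.

\begin{thm}\label{main.thm}
For $x\in\mathcal S_k$ the following are equivalent.
\begin{enumerate}
\item All Tate polynomials of $x$ vanish.
\item $f(\LL)x=0$ for some nonzero $f\in\Z[t]$.
\item $\LL(\LL-1)^2x=0$ in $R_k$.
\end{enumerate}
They hold whenever $x$ maps to $0$ in the Grothendieck group of Chow motives with integral coefficients.
\end{thm}

The proof rests on an induction theorem that holds for all varieties.

\begin{thm}\label{ind.thm}
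If $x\in R_k$ vanishes over every hypoelementary algebraic extension of $k$, then $\LL(\LL-1)^2x=0$.
\end{thm}

For Severi--Brauer varieties the result can be made explicit. Given a finite subgroup $B\subset\br(k)$, let $P_B$ be a product of Severi--Brauer varieties whose classes generate $B$.

\begin{cor}\label{sb.cor}
Let $A\subset\br(k)$ be a finite subgroup. The $\Lambda$-subalgebra of $R_k$ generated by the Severi--Brauer varieties with class in $A$ is isomorphic to
$$
\prod_{B\subset A}\Lambda/(a_B),
$$
where $B$ runs through the subgroups of $A$. A Severi--Brauer variety of dimension $n$ maps to $[\p^n]$ in the factors for which $B$ contains its class, and to $0$ in the others. The $a_B$ are as follows.
\begin{enumerate}
\item If $A/B$ is a $p$-group for some $p$, then $a_B=0$.
\item Otherwise $a_B=\LL$ or $a_B=\LL(\LL-1)^2$.
\item In case (2) we have $a_B=\LL(\LL-1)^2$ if $B=\ker(A\to\br(k'))$ for an embedding of $k$ into a finite extension $k'$ of some $\Q_\ell$. This applies to every $B$ in case (2) if $k$ is itself a finite extension of $\Q_\ell$.
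\end{enumerate}
In particular, the classes $[P_B]$ for $B\subset A$ are linearly independent over $\Z[\LL]$ in $K_0[\var_k]$ iff $A$ has prime power order.
\end{cor}

\begin{exmp}\label{six.exmp}
Let $C$ be a conic and $S$ a Severi--Brauer surface, both without $k$-points. Put
$$
y:=([\p^1]-[C])\cdot([\p^2]-[S]).
$$
Up to a unit of $\Lambda$, this is the identity element of the factor $B=0$ for $A\cong\Z/6$. So $y\neq 0$ but $\LL(\LL-1)^2y=0$ in $R_k$. The analogous relation for noncommutative motives, which needs no multiplier, is known \cite{tab1}.

Now let $k=\Q$, let $C=(x_0^2+x_1^2+x_2^2=0)$, and let $S$ correspond to the cyclic algebra $(\Q(\cos\frac{2\pi}{7})/\Q,\,2)$. Neither has a $\Q_2$-point, so the annihilator of $y$ in $\Lambda$ is exactly $(\LL(\LL-1)^2)$. Thus the multiplier in (\ref{main.thm}) and (\ref{ind.thm}) cannot be lowered.

Moreover, a multiple of $\LL(\LL-1)y$ by an integer and projective spaces has square zero and infinite additive order in $K_0[\var_\Q]$. So Severi--Brauer varieties, unlike conics, generate a ring with nilpotents.
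\end{exmp}

\begin{rem}
Our source of relations is that isomorphic permutation lattices give isomorphic tori. I learned its use in the Grothendieck ring from \cite[Sec.~2]{bl}, where it is credited to Ganz. That paper treats the groups $(\Z/p)^2\times(\Z/q)^2$ and obtains a multiplier of large degree, $143$ in the smallest case. The classes of quasi-split tori were computed by R\"okaeus \cite{rokaeus}. Proposition (\ref{key.prop}) below covers all groups and reduces the multiplier to $\theta$.

The Tate polynomials are a variant, with Galois action, of the Tate traces of \cite{dq}. Theorem (\ref{ind.thm}) is an analog of Conlon's induction theorem \cite{conlon}.
\end{rem}

We write $x_F$ for the image of $x$ over an extension $F/k$. The following standard facts are used throughout.

\begin{lem}\label{spread.lem}
\begin{enumerate}
\item Let $V$ be a $k$-variety and $\xi\in K_0[\var_V]\otimes_{\Z[\LL]}\Lambda$. If $\xi$ vanishes over every residue field of $V$, then its image in $R_k$ is $0$. In particular, if $x\in R_k$ vanishes over every residue field of $V$, then $x[V]=0$.
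\item If $0\neq x\in R_k$, then there is an algebraic extension $F/k$ such that $x_F\neq 0$ and $x$ vanishes over every proper finite extension of $F$.
\end{enumerate}
\end{lem}

Proof. The Grothendieck ring of a function field is the direct limit of the Grothendieck rings of the dense open subsets. So (1) follows by Noetherian induction. The ring $R_F$ commutes with directed unions of fields, so (2) follows from Zorn's lemma. \qed

\begin{say}[Idempotents from Galois extensions]\label{burn.say}{\ }

Let $G$ be a finite group. The {\it marks} $S\mapsto|S^H|$ identify the rational Burnside ring of $G$ with a product of copies of $\Q$, one for each conjugacy class of subgroups $H$. Let $e_G$ be the element with mark $1$ at $G$ and mark $0$ at all proper subgroups. Then $e_G-1$ is a combination of the $G/H$ with $H\neq G$, and $e_G\cdot S=|S^G|\,e_G$.

Let $K/k$ be a Galois extension with group $G$. Finite $G$-sets give finite $k$-schemes, so $e_G$ gives an idempotent $e(K/k)\in K_0[\var_k]\otimes\Q$. It vanishes over every field $F$ for which $K\otimes_kF$ is not a field. By the projection formula,
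$$
e(K/k)\cdot[V]=0\quad\mbox{if $V$ is a variety over a field $E$ with $k\subsetneq E\subset K$.}
\eqno{(\ref{burn.say}.1)}
$$
On the other hand, if $x$ and $F$ are as in (\ref{spread.lem}.2), then $x_F$ kills the class of every proper finite extension of $F$. Hence
$$
e(K/F)\,x_F=x_F\quad\mbox{for every finite Galois extension $K/F$.}
\eqno{(\ref{burn.say}.2)}
$$
\end{say}

\begin{prop}\label{key.prop}
If $G=\gal(K/k)$ is not hypoelementary, then $\theta\, e(K/k)=0$ in $R_k$.
\end{prop}

Proof. Set $e=e(K/k)$. Let $a(t)$ generate the ideal of those $f\in\Q[t]$ for which $f(\LL)e=0$ in $K_0[\var_k]\otimes\Q$. We show that $a$ vanishes to order at most $1$ at $t=0$, to order at most $2$ at $t=1$, and otherwise only at roots of unity. This proves the claim.

\medskip
{\it Tori.} Let $S$ be a transitive $G$-set with $n$ elements and let $E$ be the corresponding field. The torus $T_S=R_{E/k}\mathbb G_m/\mathbb G_m$ is open in $\p(E)\cong\p^{n-1}$. Its complement is stratified by the $G$-orbits of nonempty proper subsets $J\subset S$. The stratum of $J$ is a variety over the fixed field of the stabilizer of $J$, and this field is not $k$. So $e[T_S]=e[\p^{n-1}]$ by (\ref{burn.say}.1).

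For a $G$-set $S$ with orbits $S_i$ of sizes $n_i$, put $T_S=\prod T_{S_i}$. Then
$$
e[T_S]=g_S(\LL)\,e,\qquad\mbox{where}\quad g_S(t)=\prod_i(1+t+\cdots+t^{n_i-1}).
$$
The character lattice of $T_S$ is the kernel of the map from $\Z[S]$ to its $G$-coinvariants. Therefore
$$
\Z[S]\cong\Z[S']\quad\Longrightarrow\quad a\mid g_S-g_{S'}.
$$
In this case $S$ and $S'$ also have the same number of elements and the same number of orbits.

We need two theorems on lattices. By Conlon's theorem (\cite{conlon}, \cite[\S81]{cr}), if $S$ and $S'$ have the same marks at all $p$-hypoelementary subgroups, then $\Z_p[S]\cong\Z_p[S']$. By Jacobinski's theorem \cite{jac}, two $\Z[G]$-lattices that are isomorphic at every prime have isomorphic direct powers.

Hence for every non-hypoelementary subgroup $H\subset G$ there are $G$-sets $S,S'$ with $\Z[S]\cong\Z[S']$ whose marks differ exactly at the conjugates of $H$. We call $(S,S')$ an {\it $H$-pair}.

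\medskip
{\it The point $t=0$.} The coefficient of $t$ in $g_S$ is the number of orbits minus $|S^G|$. So for a $G$-pair, $g_S-g_{S'}$ has a simple zero at $0$. In particular $a\neq 0$.

\medskip
{\it The point $t=1$.} We have
$$
g_S(\exp u)=\Bigl(\prod n_i\Bigr)\exp\Bigl(\tfrac u2\sum(n_i-1)+\tfrac{u^2}{24}\sum(n_i^2-1)+O(u^3)\Bigr).
$$
So it is enough to find a pair for which the sums $\sum n_i^2$ differ. Let $\mu$ be the M\"obius function of the lattice of subgroups. The number of points of $S$ with stabilizer $H'$ is $\sum_{H\supset H'}\mu(H',H)|S^H|$. Thus
$$
\sum_i n_i^2=\sum_{s\in S}[G:G_s]=\sum_{H\subset G}|S^H|\,[G:H]\,m(H),
$$
where $m(H):=\sum_{H'\subset H}\mu(H',H)[H:H']$. By (\ref{group.lem}) below, $m(H)\neq 0$ if $H$ is a minimal non-hypoelementary subgroup. An $H$-pair then has the required property.

\medskip
{\it The other roots.} The series $Z_X(T)=\sum_n[\operatorname{Sym}^nX]\,T^n$ defines a homomorphism from the additive group of $K_0[\var_k]$ to the power series with constant term $1$. It satisfies $Z_{\LL x}(T)=Z_x(\LL T)$ by \cite[Lemma 4.4]{gottsche}. Write
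$$
T\tfrac{d}{dT}\log Z_x(T)=\sum_{j\geq 1}\psi_j(x)T^j.
$$
Then $\psi_j$ is additive, so it extends to $K_0[\var_k]\otimes\Q$, and $\psi_j(\LL x)=\LL^j\psi_j(x)$.

For a $G$-set $S$ with orbit sizes $n_i$, counting $G$-invariant multisets gives $eZ_S(T)=e\prod(1-T^{n_i})^{-1}$. If $j$ is prime to $|G|$, it follows that $e\psi_j(S)=|S^G|e$, and hence $e\psi_j(e)=e$.

Now apply $\psi_j$ to $a(\LL)e=0$ and multiply by $e$. This gives $a(\LL^j)e=0$, so $a(t)\mid a(t^j)$. Thus if $\lambda$ is a root of $a$, so is $\lambda^j$ for infinitely many $j$. Therefore $\lambda$ is $0$ or a root of unity. \qed

\begin{lem}\label{group.lem}
If every proper subgroup of a finite group $H$ is hypoelementary, then $m(H)\neq 0$.
\end{lem}

Proof. The number $m(H)$ is the value at $s=-1$ of
$$
P_H(s)=\sum_{H'\subset H}\mu(H',H)[H:H']^{-s}.
$$
If $H$ is solvable, Gasch\"utz's formula gives $P_H(s)=\prod(1-c_iq_i^{-s})$, where the $q_i\geq 2$ are the orders of the chief factors and the $c_i$ are integers; see \cite{brown}. No factor vanishes at $s=-1$.

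Assume that $H$ is not solvable. All its proper subgroups are solvable, so its quotient by the Frattini subgroup is a minimal simple group. This quotient has the same $P_H$, and its proper subgroups are again hypoelementary. By Thompson's theorem \cite{thompson} it is $PSL_2(q)$, a Suzuki group, or $PSL_3(3)$. The last case does not occur, since $PSL_3(3)$ contains $S_4$, which is not hypoelementary. For $PSL_2(q)$ and the Suzuki groups, $P_H(-1)\neq 0$ by \cite{patassini}. \qed

\begin{say}[Proof of (\ref{ind.thm})]\label{indpf.say}{\ }

We prove a slightly more precise statement.

\smallskip\noindent
(\ref{indpf.say}.1) {\it If $\theta x_F\neq 0$ and $\theta x$ vanishes over every proper finite extension of $F$, then $F$ is hypoelementary.}
\smallskip

Together with (\ref{spread.lem}.2) this implies (\ref{ind.thm}).

By (\ref{burn.say}.2) and (\ref{key.prop}), every finite Galois group over $F$ is hypoelementary. If all of them are cyclic, we are done.

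A finite group that is hypoelementary for two different primes is cyclic. Indeed, it embeds into a product of two cyclic groups, and each of its Sylow subgroups embeds into one of the factors. So a noncyclic Galois group over $F$ is $p$-hypoelementary for a unique $p$. Every larger Galois group is then $p$-hypoelementary for the same $p$, and we pass to the limit. \qed
\end{say}

\begin{say}[Tate polynomials]\label{tate.say}{\ }

Let $F\supset k$ be a $p$-hypoelementary field. Let $F_1$ be the fixed field of the Sylow $p$-subgroup, and let $c$ be a topological generator of $\gal(F_1/F)$. Every finite extension of $F_1$ has $p$-power degree.

For a smooth projective $F$-variety $Y$, let $N_j(Y)$ be the quotient of $CH_j(Y_{F_1})$ by the classes whose intersection numbers with all cycles on $Y_{F_1}$ are divisible by $p$. This is a finite dimensional $\F_p$-vector space, since cycles modulo numerical equivalence form a finitely generated group. The element $c$ acts on it with finite order prime to $p$. Let $b_j(Y)\in\C$ be the value of the Brauer character at $c$, and set
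$$
\nu(Y):=\sum_j b_j(Y)\,t^j .
$$

Correspondences over $F$ act on the $N_j$ and commute with $c$. So $\nu$ is an additive invariant of integral Chow motives, and a Tate twist multiplies it by $t$. By the blow-up formula and Bittner's presentation \cite{bittner}, we get an additive map $\nu:K_0[\var_F]\to\C[t]$ with $\nu(1)=1$ and $\nu(\LL x)=t\nu(x)$. It extends to a map $R_F\to\C(t)$. The {\it Tate polynomials} of $x\in K_0[\var_k]$ are the $\nu(x_F)$, for all choices of $F,p,c$.

For smooth projective $Y$ we have two vanishing statements.

\smallskip\noindent
(\ref{tate.say}.1) {\it If $Y(F_1)=\emptyset$, then $\nu(Y)=0$.}

\smallskip\noindent
(\ref{tate.say}.2) {\it If $Y$ is a variety over a proper finite extension $E/F$, then $\nu(Y)=0$.}
\smallskip

The first holds because every $0$-cycle on $Y_{F_1}$ has degree divisible by $p$. For the second, note that $c$ permutes the factors of $E\otimes_FF_1$ transitively. If there is only one factor, then (\ref{tate.say}.1) applies. Otherwise $N_j(Y)$ is induced from a proper subgroup, so its character vanishes at the generator $c$.
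\end{say}

Next we replace Severi--Brauer varieties and quadrics by idempotents.

\begin{lem}\label{idem.lem}
Let $Y$ be a Severi--Brauer variety or a smooth quadric over $k$. There is an element $u_Y\in[Y]\cdot R_k$ that becomes $1$ over every field in which $Y$ has a point. It is an idempotent, and $(1-u_Y)[V]=0$ whenever $Y$ has a point over every residue field of $V$.
\end{lem}

Proof. For a Severi--Brauer variety of dimension $n$, take $u_Y=[Y]/[\p^n]$.

Let $Y$ be a quadric of dimension $d\geq 0$. For $1\leq i\leq r:=\lfloor d/2\rfloor+1$ set
$$
g_{d,i}=[\p^{i-1}](1+\LL^{d-i+1}).
$$
These are units of $\Lambda$. We claim that $\prod_i([Y]-g_{d,i})=0$ over any field in which $Y$ has a point.

Over such a field $[Y]=1+\LL^d+\LL[Y']$, where $Y'$ is a quadric of dimension $d-2$, empty if $d\leq 1$. The product therefore equals
$$
\LL^r\,[Y']\prod_{i=1}^{r-1}([Y']-g_{d-2,i}),
$$
which is $0$ by induction and (\ref{spread.lem}.1). So we can take $u_Y=1-\prod_i(1-[Y]/g_{d,i})$.

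The statement about $V$ follows from (\ref{spread.lem}.1). Taking $V=Y$ shows that $u_Y$ is an idempotent. \qed

\medskip

A variety without $F$-points may acquire points over $F_1$. The next lemma shows that, for our varieties, this happens only over real fields and does no harm.

\begin{lem}\label{real.lem}
Let $F$ be a $p$-hypoelementary field, where we choose $p=2$ if its Galois group is procyclic. Let $Y$ be a Severi--Brauer variety or a quadric of positive dimension, with $Y(F)=\emptyset$ and $Y(F_1)\neq\emptyset$. Then
$$
\theta\, e(K/F)\,(1-u_Y)=0
$$
for some finite Galois extension $K/F$.
\end{lem}

Proof. If $Y$ is a quadric, then $p$ is odd by Springer's theorem, and we let $Z\subset Y$ be a smooth conic. Otherwise set $Z=Y$. In both cases the Brauer class $\alpha$ of $Z$ is nonzero and has order prime to $p$.

Let $\ell$ be a prime dividing this order. A Sylow $\ell$-subgroup of the absolute Galois group of $F$ is procyclic, and its fixed field has nonzero Brauer group. So it is neither trivial nor $\Z_\ell$. By the Artin--Schreier theorem, $\ell=2$ and the fixed field is real closed.

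Thus $p$ is odd, and the $2$-primary part of $\br(F)$ injects into $\Z/2$. Hence $\alpha$ is the class of the conic $C=(x_0^2+x_1^2+x_2^2=0)$. So $Y$ has a point over every residue field of $C$, and $(1-u_Y)u_C=0$. It remains to find $K$ with $\theta\, e(K/F)(1-u_C)=0$.

Since $p$ is odd, the Galois group of $F$ is not procyclic. Choose $K\ni\sqrt{-1}$ such that $G=\gal(K/F)$ is not cyclic. Then $G$ is hypoelementary only for the prime $p$, so $G\times\Z/2$ is not hypoelementary.

There are exactly two homomorphisms $G\to\Z/2$, the trivial one and the one given by $\sqrt{-1}$. Let $X_0$ and $X_1$ be the coset spaces of their graphs in $G\times\Z/2$. Comparing marks gives
$$
e_{G\times\Z/2}=e_G\cdot\bigl(1-\tfrac12X_0-\tfrac12X_1\bigr).
$$

Let $T_{\pm}$ be the affine curves $x^2+y^2=\pm1$ over $F$. The squaring map of the torus $T_+$, together with $K/F$, defines a $(G\times\Z/2)$-torsor over $T_+$. The double cover associated with $X_0$ is $T_+$. The one associated with $X_1$ is its twist by $\sqrt{-1}$, which is $T_-$.

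The class $\theta\, e_{G\times\Z/2}$ vanishes over every residue field of $T_+$. This follows from (\ref{key.prop}) where the torsor is connected, and from (\ref{burn.say}) where it is not. So (\ref{spread.lem}.1) gives
$$
\theta\, e(K/F)\bigl([T_+]-\tfrac12[T_+]-\tfrac12[T_-]\bigr)=0.
$$
Finally, $[T_+]-[T_-]=[\p^1]-[C]=[\p^1](1-u_C)$. \qed

\begin{say}[Proof of (\ref{main.thm})]{\ }

Clearly (3) implies (2), and (2) implies (1) since $\C[t]$ is a domain. The statement about Chow motives follows from (\ref{tate.say}). So we assume that $\theta x\neq 0$ in $R_k$, and we find a nonzero Tate polynomial of $x$.

Write $x$ as a combination of products $Y_1\times_E\cdots\times_EY_r$. For a quadric let $w$ denote its Witt index. For a Severi--Brauer variety let $w$ be $1$ if it is split and $0$ if not. Given an extension $F/k$, set
$$
s(F)=\sum\ \sum_{\sigma:E\to F}\Bigl(1+\sum_i w(Y_i\times_{E,\sigma}F)\Bigr).
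$$
The outer sum runs over the products occurring in $x$, and $\sigma$ runs over the $k$-embeddings. The function $s$ is bounded, and it does not decrease when $F$ is enlarged.

Among the fields with $\theta x_F\neq 0$ choose one for which $s(F)$ is maximal. By (\ref{spread.lem}.2) we may also assume that $\theta x$ vanishes over every proper finite extension of $F$. Then $F$ is hypoelementary by (\ref{indpf.say}.1). Choose $p$ as in (\ref{real.lem}).

Over $F$, each split Severi--Brauer factor has class a polynomial in $\LL$. Each quadric factor has class a polynomial in $\LL$ plus a power of $\LL$ times the class of its anisotropic kernel. Let $\mathcal Y$ be the finite set consisting of the nonsplit Severi--Brauer factors and the anisotropic kernels of positive dimension, taken over all embeddings $\sigma:E\to F$. Multiplying out, we get
$$
x_F=f(\LL)+x',\qquad f\in\Z[t],
$$
where $x'$ is a $\Z[\LL]$-combination of smooth projective varieties of two kinds:
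\begin{enumerate}
\item[(a)] varieties over a proper finite extension of $F$;
\item[(b)] varieties with a morphism to some $Y\in\mathcal Y$.
\end{enumerate}

Let $Y\in\mathcal Y$. The function $s$ is strictly larger than $s(F)$ on every residue field of $Y$, so $\theta x$ vanishes over these fields. Hence $\theta x_F[Y]=0$, and therefore $\theta x_Fu_Y=0$. Together with (\ref{burn.say}.2) this shows that
$$
\theta x_F=\theta x_F\cdot e(K/F)\prod_{Y\in\mathcal Y}(1-u_Y)
\eqno{(*)}
$$
for every finite Galois extension $K/F$.

We use $(*)$ twice. First take $K$ containing all the fields occurring in (a). Then $e(K/F)\prod(1-u_Y)$ kills $x'$, by (\ref{burn.say}.1) and (\ref{idem.lem}). Since $\theta x_F\neq 0$, we conclude that $f\neq 0$.

Second, no $Y\in\mathcal Y$ has an $F_1$-point. Otherwise, for $K$ as in (\ref{real.lem}), the right side of $(*)$ would vanish.

Now $\nu(x')=0$ by (\ref{tate.say}.1) and (\ref{tate.say}.2). Thus $\nu(x_F)=f\neq 0$. \qed
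\end{say}

\begin{say}[Proof of (\ref{sb.cor})]{\ }

Let $P$ be a Severi--Brauer variety whose class lies in $B$. It splits over every residue field of $P_B$, so $u_P[P_B]=[P_B]$. It follows that $u_P$ depends only on the class $\alpha$ of $P$, and we denote it by $\epsilon_\alpha$. It also follows that the product of the $\epsilon_\alpha$ over a generating set of $B$ depends only on $B$. We denote this product by $\epsilon_B$. It differs from $[P_B]$ by a unit of $\Lambda$.

Expand $1=\prod_{\alpha\in A}(\epsilon_\alpha+(1-\epsilon_\alpha))$. Only the terms indexed by subgroups can be nonzero, and these are
$$
\delta_B=\epsilon_B\prod_{\alpha\in A\setminus B}(1-\epsilon_\alpha).
$$
They are orthogonal idempotents with sum $1$, and $\epsilon_B=\sum_{B'\supset B}\delta_{B'}$. So our algebra is $\prod_B\Lambda\delta_B$, and $a_B$ is a generator of the annihilator of $\delta_B$.

We repeatedly use the following consequence of M\"obius inversion. Suppose that an additive map sends $\epsilon_B$ to $1$ for $B\subset B_0$ and to $0$ for all other $B$. Then it sends $\delta_{B_0}$ to $1$ and the other $\delta_B$ to $0$.

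\medskip
{\it Tate polynomials.} Let $F,p,c$ be as in (\ref{tate.say}), and let $B_0$ be the kernel of $A\to\br(F_1)$. If $B\subset B_0$, then $P_B$ becomes a product of projective spaces over $F_1$, and $c$ acts trivially on its Chow groups. So $\nu(\epsilon_B)=1$. If $B\not\subset B_0$, then $\nu(\epsilon_B)=0$ by (\ref{tate.say}.1). Thus $\nu(\delta_B)$ is $1$ for $B=B_0$ and $0$ otherwise.

The group $\br(F_1)$ is $p$-primary, so $A/B_0$ is a $p$-group. If $A/B$ is not a $p$-group for any $p$, then all Tate polynomials of $\delta_B$ vanish. After clearing denominators, (\ref{main.thm}) gives $a_B\mid\theta$.

Conversely, assume that $A/B$ is a $p$-group. By Amitsur's theorem \cite{amitsur}, the kernel of $\br(k)\to\br(k(P_B))$ is $B$. Let $F=F_1$ be the fixed field of a Sylow $p$-subgroup of the absolute Galois group of $k(P_B)$. Classes of $p$-power order survive in $F$, so $B_0=B$. Hence $\nu(\delta_B)=1$ and $a_B=0$. This proves (1). It also proves the last assertion of (\ref{sb.cor}), since the $\epsilon_B$ and the $\delta_B$ are related by a unitriangular matrix.

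\medskip
{\it The factor $\LL$.} Let $F=k(P_B)$. For smooth projective $Y$, count the connected components of $Y_F$ that have an $F$-point. As in \cite{ll}, this respects the blow-up relations and gives an additive map that kills all multiples of $\LL$. It extends to $R_k$ and sends $\delta_B$ to $1$. So $\LL\mid a_B$.

To prove (2) it remains to exclude $a_B=\LL(\LL-1)$. For a connected smooth projective variety $Y$ set
$$
D[Y]=\dim Y\cdot[Y]\in R_k/(\LL-1).
$$
Blow up a connected center $Z$ of codimension $n$ in a connected variety $X$ of dimension $d$. Modulo $\LL-1$, the blow-up has class $[X]+(n-1)[Z]$ and the exceptional divisor has class $n[Z]$. Since
$$
d(n-1)-(d-1)n=-(d-n),
$$
the map $D$ respects Bittner's relations. It is a derivation, so it extends to $R_k$, and $D\LL=2$.

Suppose that $\LL(\LL-1)\delta_B=0$. Applying $D$ shows that $\delta_B=(\LL-1)z$ for some $z\in R_k$. Then $\LL\delta_B=\LL\delta_B^2=\LL(\LL-1)\delta_Bz=0$. This proves (2).

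\medskip
{\it The factor $\LL-1$.} Let $k'$ be as in (3), with residue field $\F_q$. By \cite{nicaise}, the motivic Serre invariant is an additive map
$$
K_0[\var_{k'}]\to K_0[\var_{\F_q}]/(\LL-1)
$$
on which multiplication by $\LL$ acts trivially. It sends a smooth projective variety to the special fiber of a weak N\'eron model. We use it only through point counts.

For a variety $V$ over $\F_q$ there is a unique finite expression $|V(\F_{q^m})|=\sum_\gamma n_\gamma\gamma^m$, with $\gamma\in\C^*$ and $n_\gamma\in\Z$. Set
$$
\tau(V)=\sum_\gamma n_\gamma\,\gamma/|\gamma| .
$$
This is additive and is unchanged when $V$ is multiplied by $\mathbb A^1$. Composing the two maps, we get an additive map $\phi:R_k\to\C$ with $\phi(1)=1$ and $\phi(\LL x)=\phi(x)$.

If $B'\subset B$, then $P_{B'}$ splits over $k'$, so $\phi(\epsilon_{B'})=1$. Otherwise some factor of $P_{B'}$ has index $n>1$ over $k'$. Let $V$ be the special fiber of a weak N\'eron model of $P_{B'}$. A point of $V(\F_{q^m})$ lifts to the unramified extension of $k'$ of degree $m$, so it exists only if $n\mid m$. Hence $n_{\zeta\gamma}=n_\gamma$ for every $n$th root of unity $\zeta$. So $\tau(V)=0$ and $\phi(\epsilon_{B'})=0$.

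Thus $\phi(\delta_B)=1$, and $\LL-1$ divides $a_B$. By (2), $a_B=\theta$.

Finally, if $k$ is a finite extension of $\Q_\ell$, then $A$ is cyclic, and $B$ is the kernel of $A\to\br(k')$ for any extension $k'/k$ of degree $|B|$. \qed
\end{say}

Three things are not settled here. I expect that $a_B=\LL(\LL-1)^2$ always holds in (\ref{sb.cor}.2), but I can prove it only under the local assumption of (\ref{sb.cor}.3). The method does not identify the integers and projective spaces that are needed to lift a relation from $R_k$ to $K_0[\var_k]$. Lastly, it does not decide Amitsur's conjecture, which predicts that Severi--Brauer varieties of the same dimension generating the same subgroup of $\br(k)$ are birational; see \cite{kollar2} for recent progress.

\end{document}
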